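\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\K{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\def\lev{\mathrm{lev}}
\def\vol{\mathrm{vol}}

\title{Rigidity of the conformal block \\ compactifications of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple, simply connected complex group. A $G^3$-equivariant compactification of $G^2$ can be glued along any trivalent graph of genus $g$ to compactify the character variety $\mathcal{X}(F_g, G)$. Manon asked when the spaces obtained from different graphs are flat deformations of each other. We show, for normal compactifications and polarized deformations, that the compactification by conformal blocks is the only one with this property. For symmetric compactifications we prove an inequality between the volumes attached to two explicit graphs in each genus $g \geq 3$, in which equality characterizes conformal blocks. Both results come from a uniqueness theorem for fusion rules: up to scale, the level is asymptotically the only multiplicative cutoff on tensor invariants which preserves associativity.
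\end{abstract}

\maketitle

\section{Introduction}

We show that the level of a conformal block, which is usually defined with an affine Kac-Moody algebra, is forced by the invariant theory of a simple, simply connected complex group $G$. Our starting point is a theorem of Manon \cite{M}. The moduli space $M_C(G)$ of semistable $G$-bundles on a genus $g$ curve has a degeneration $M_{C_\Gamma}(G)$ for each trivalent graph $\Gamma$ of genus $g$, and each of these is a compactification of the free group character variety $\mathcal{X}(F_g, G)$. They are all glued from copies of one space $B_{0,3}(G)$, which compactifies $M_{0,3}(G) = G \backslash G^3 \cong G^2$.

The gluing procedure accepts other inputs, see \cite[Proposition 1.7]{M}. By a \emph{polarized compactification} we mean a normal projective $G^3$-variety $Y \supset M_{0,3}(G)$, with an ample effective divisor $D$ whose support is $Y \setminus M_{0,3}(G)$. Let $\Gamma$ be a trivalent graph of genus $g$ with $n$ leaves. Placing $Y$ at each vertex and taking a $GIT$ quotient by $G$ at each internal edge produces a polarized compactification $Y_\Gamma$ of an affine $G^n$-variety $M_{g,n}(G)$, and $M_{g,0}(G) = \mathcal{X}(F_g, G)$. In \cite[Section 1.1]{M}, Manon asks for a characterization of the $Y$ for which the spaces $Y_\Gamma$ of a given type $(g,n)$ are flat deformations of each other. The following theorem gives the answer.

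Deformations are always understood to be polarized. We call $Y$ \emph{symmetric} if $(Y,D)$ is preserved by the permutations of the three factors of $G^3$ and by a Chevalley involution of $G$.

\begin{theorem}\label{maingeo}
Let $(Y, D)$ be a polarized compactification of $M_{0,3}(G)$, and suppose that one of the following holds.
\begin{enumerate}
\item The compactifications of $M_{0,4}(G)$ given by the two planar trivalent trees with four leaves are $G^4$-equivariant flat deformations of each other.
\item $Y$ is symmetric, and for some $g \geq 3$ the compactifications $Y_\Gamma$ of $\mathcal{X}(F_g, G)$ are flat deformations of each other.
\end{enumerate}
Then $Y \cong B_{0,3}(G)$ as a compactification of $M_{0,3}(G)$. In particular $Y_\Gamma \cong M_{C_\Gamma}(G)$ for every $\Gamma$ without leaves.
\end{theorem}

This is a converse to the main construction of \cite{M}: if the $Y_\Gamma$ deform to one another at all, then they deform to the moduli of $G$-bundles on a smooth curve.

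Much less than a deformation is needed, and finite generation plays no role. We work with \emph{cutoffs}, which are $G^3$-stable algebra filtrations $F$ of $\C[M_{0,3}(G)]$ such that the highest weights in $F(L)$ have size $O(L)$. A polarized compactification gives the cutoff $F(L) = H^0(Y, LD)$. A cutoff has an order function,
\begin{equation}\label{order}
w_F(f) = \lim_{k \to \infty} \frac{1}{k} \min\{L \mid f^k \in F(L)\}.
\end{equation}
For the cutoff $W$ by conformal blocks this is the level valuation, which we denote by $\lev$.

A cutoff induces a filtration $F_\Gamma$ of $\C[\mathcal{X}(F_g, G)]$ for each graph $\Gamma$ without leaves. We let $\vol(F_\Gamma)$ be the limit of $\dim F_\Gamma(L)/L^{(g-1)\dim G}$. For a compactification this is the degree of $Y_\Gamma$, divided by $(\dim Y_\Gamma)!$.

Let $\Gamma_3$ be a square with two opposite sides doubled, and let $\Gamma_3'$ be the complete graph on four vertices. We obtain genus $g$ graphs $\Gamma_g$ and $\Gamma_g'$ by inserting a chain of $g-3$ bigons into one of the four parallel edges of $\Gamma_3$, respectively into an edge of $\Gamma_3'$.

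\begin{theorem}\label{mainineq}
For every symmetric cutoff $F$ and every $g \geq 3$,
\begin{equation}
\vol(F_{\Gamma_g}) \geq \vol(F_{\Gamma_g'}).
\end{equation}
Equality holds if and only if $w_F$ is a multiple of $\lev$.
\end{theorem}

Both theorems are deduced from a statement about fusion rules. Let $N_L(\lambda, \mu, \nu)$ be the multiplicity of the $G^3$-module $V(\lambda) \otimes V(\mu) \otimes V(\nu)$ in $F(L)$. These numbers truncate the tensor product multiplicities of $G$, and for $F = W$ they are the Verlinde fusion coefficients. The multiplicities for the two trees in Theorem \ref{maingeo} are
\begin{align}
N_L^s(\lambda, \mu, \mu', \nu) &= \sum_\kappa N_L(\lambda, \mu, \kappa^*) N_L(\kappa, \mu', \nu), \label{schannel}\\
N_L^t(\lambda, \mu, \mu', \nu) &= \sum_\kappa N_L(\mu, \mu', \kappa^*) N_L(\lambda, \kappa, \nu). \label{tchannel}
\end{align}
The truncated product is associative exactly when these agree. We say $F$ is \emph{asymptotically associative} if they agree to leading order as $L \to \infty$, see Definition \ref{assoc}. This holds whenever $N_L^s = N_L^t$ for infinitely many $L$.

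\begin{theorem}\label{mainfusion}
A cutoff $F$ is asymptotically associative if and only if $w_F$ is a multiple of $\lev$.
\end{theorem}

Nothing is assumed here about the shape of the region of weights which survive the cutoff, and no symmetry is imposed. The alcove, the highest root, and the subspace of conformal blocks inside each space of tensor invariants all appear as conclusions.

The ``if'' direction of Theorem \ref{mainfusion} is a consequence of the factorization theorem of Tsuchiya, Ueno, and Yamada \cite{TUY}. For $SL_2(\C)$, the corresponding toric varieties and their deformations are studied by Buczy\'nska and Wi\'sniewski \cite{BW}. Kazhdan and Wenzl \cite{KW} reconstruct tensor categories of type $A$ from their fusion rules. In contrast, we start with an unknown truncation and determine the fusion rule.

Other compactifications of free group character varieties have been built from compactifications of the group by Manon \cite{M2}, and by Biswas, Lawton, and Ramras \cite{BLR}. In our setting, compactifying the group on each edge corresponds to an \emph{edge cutoff}, which bounds $\lambda$, $\mu$ and $\nu$ separately in a Weyl-invariant norm. The Euclidean norm gives the analogous cutoff by the Casimir operator. Let $\theta$ be the highest root. An edge cutoff assigns the same order to the Lie bracket, of weights $(\theta, \theta, \theta)$, and the Killing form, of weights $(\theta, 0, \theta)$. Their levels are $3$ and $2$, so the inequality in Theorem \ref{mainineq} is strict for all edge cutoffs.

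We now describe the proof of Theorem \ref{mainfusion}. The function $w_F$ is a maximum of valuations, each defined by a triple of points in a Bruhat-Tits building, in the manner of Luna and Vust \cite{LV}. Consider a triple which is responsible for a boundary point of the region of allowed weights. Associativity forces the Iwasawa projections of its middle point, which span a polytope of the kind studied by Anderson \cite{An} and Kamnitzer \cite{Ka}, to lie on a segment. This confines the triple to a line or to the tree of a root $SL_2$. We then show that one such triple is an equilateral tripod, and that its root is long. This gives $w_F \geq \lev$ after scaling. For the opposite inequality we measure the conformal blocks discarded by $F$ along Brownian motion on the compact form of $G$. The loss is subadditive in the time $s$ and is $O(s^{3/2})$, so it vanishes.

\subsection{Remarks and Questions}

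Without normality, the hypotheses of Theorem \ref{maingeo} imply that the normalization of $Y$ is $B_{0,3}(G)$, because $Y$ and its normalization have the same order function. Our arguments neither use nor prove finite generation of the algebra of conformal blocks. For classical groups this is a theorem of Zhang and Zhou \cite{ZZ}.

When $G$ is not simply laced there is a second natural alcove, bounded by the highest coroot, and it carries fusion rings attached to twisted affine Lie algebras, see \cite{Ho}. Proposition \ref{long} is the step which excludes this alcove. It uses the representation theory of $SL_2$ in characteristic $0$, and it would be interesting to know if further solutions exist in characteristics $2$ and $3$.

We do not know if equality of the volumes for the two graphs of genus $2$ characterizes the level. We also do not know if invariance under the Chevalley involution can be dropped from Theorem \ref{mainineq}. It is only used through the equation $N_L(\lambda^*, \mu^*, \nu^*) = N_L(\lambda, \mu, \nu)$, which is automatic when $-1$ is in the Weyl group.

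\subsection{Outline of the paper}

In Section \ref{cutoffsection} we fix notation and recall the level filtration. In Section \ref{volumesection} we attach a volume function to a cutoff, and we reduce Theorem \ref{mainineq} to Theorem \ref{mainfusion}. Section \ref{valuationsection} is about the valuations defined by triples of points. In Section \ref{boundarysection} we find the level among the valuations of an asymptotically associative cutoff, and in Section \ref{heatsection} we finish the proofs.

\tableofcontents

\section{Cutoffs and graphs}\label{cutoffsection}

We fix a maximal torus $T \subset G$ of rank $r$ and a closed, real Weyl chamber $\Delta$. We write $Q$ for the root lattice, $Z$ for the center of $G$, and $\rho$ for the half sum of the positive roots. The inner product on weights is normalized by $(\theta, \theta) = 2$. The dual of $V(\lambda)$ is $V(\lambda^*)$, and $\Pi(\mu)$ is the convex hull of the Weyl group orbit of $\mu$. For a root $\alpha$, $G_\alpha \cong SL_2(\C)$ is the corresponding subgroup of $G$.

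\subsection{The ring $\C[M_{0,3}(G)]$}

Let $I(\vec{\lambda}) = I(\lambda, \mu, \nu)$ be the space of invariant trilinear forms on $V(\lambda) \times V(\mu) \times V(\nu)$. Sending $\phi \otimes a \otimes b \otimes c$ to the function $\phi(y_1 a, y_2 b, y_3 c)$ of $(y_1, y_2, y_3) \in G^3$ gives the Peter-Weyl decomposition,
\begin{equation}
\C[M_{0,3}(G)] = \bigoplus_{\lambda, \mu, \nu} I(\lambda, \mu, \nu) \otimes V(\lambda) \otimes V(\mu) \otimes V(\nu).
\end{equation}
By taking $a, b, c$ to be highest weight vectors, we regard $R = \bigoplus I(\vec{\lambda})$ as a subring. It is a finitely generated domain, and a $G^3$-submodule of $\C[M_{0,3}(G)]$ is determined by its intersection with $R$. The letter $\phi$ always denotes a non-zero element of some $I(\vec{\lambda})$.

\begin{definition}
A cutoff is an exhaustive filtration $1 \in F(0) \subset F(1) \subset \cdots$ of $\C[M_{0,3}(G)]$ by $G^3$-submodules, such that $F(L)F(L') \subset F(L+L')$, and such that $|\vec{\lambda}| \leq CL$ whenever $F(L) \cap I(\vec{\lambda}) \neq 0$, for some constant $C$. It is symmetric if it is stable under permutations of the three factors and a Chevalley involution.
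\end{definition}

The function $w_F$ in Equation \ref{order} is the logarithm of a spectral radius. It is $G^3$-invariant, and it satisfies
\begin{gather*}
w_F(f+f') \leq \max\{w_F(f), w_F(f')\}, \\
w_F(ff') \leq w_F(f) + w_F(f'), \qquad w_F(f^k) = k\, w_F(f).
\end{gather*}
For $\phi \in I(\vec{\lambda})$, the value $w_F(\phi)$ lies between two fixed positive multiples of $|\vec{\lambda}|$. The upper bound holds because $R$ is finitely generated. For any $c > 0$, the spaces $\{c\, w_F \leq L\}$ form a cutoff with order function $c\, w_F$.

For a polarized compactification, $F(L) = H^0(Y, LD)$ is a cutoff because its Rees algebra is finitely generated. Write $D = \sum a_j D_j$. Since $Y$ is normal, $w_F(f)$ is the maximum over $j$ of the order of pole of $f$ along $D_j$, divided by $a_j$. In this case $w_F$ takes rational values, and $F(L) = \{w_F \leq L\}$.

\subsection{The level}

Let $\alpha$ be a root. We say that a triple of integers $(a, b, c)$ is an \emph{$\alpha$-type} of $\phi$ if $\phi$ is non-zero on a product of irreducible $G_\alpha$-submodules with highest weights $a, b, c$. We set
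\begin{equation}\label{level}
\lev(\phi) = \max\Big\{ \frac{a+b+c}{2} \ \Big| \ (a,b,c) \text{ is a $\theta$-type of } \phi \Big\}.
\end{equation}
The forms with $\lev(\phi) \leq L$, together with $0$, are the level $L$ conformal blocks on $\mathbb{P}^1$ with three marked points, see \cite[Section 4]{B}. They generate the spaces $W(L)$ of a cutoff with $w_W = \lev$, and $B_{0,3}(G) = Proj \bigoplus W(L)$, see \cite[Propositions 5.2 and 6.2]{M}. We write $N_L^W$ for the multiplicities of $W$. By factorization \cite{TUY}, the sums (\ref{schannel}) and (\ref{tchannel}) for $W$ both compute the dimension of the conformal blocks with four marked points, so they are equal.

\subsection{Gluing}

Let $\Gamma$ be a connected trivalent graph, with an ordering of the half-edges at each vertex. The ordering is irrelevant when $F$ is symmetric. Following \cite{M}, we let
\begin{equation}
F_\Gamma(L) = \Big[ \bigotimes_{v \in V(\Gamma)} F(L) \Big]^{\prod_e G} \subset \C[M_{g,n}(G)],
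\end{equation}
where $e$ runs over the internal edges, and each copy of $G$ acts diagonally at the two ends of its edge. When $F$ comes from $Y$, we have $Y_\Gamma = Proj \bigoplus F_\Gamma(L)$. The multiplicities of $F_\Gamma(L)$ are sums of products of the $N_L$, taken over labellings of $\Gamma$ in which the two halves of each internal edge receive dual weights.

\section{The volume function of a cutoff}\label{volumesection}

In this section we pass from the numbers $N_L$ to their leading term, using Okounkov's convex bodies \cite{O}. Lebesgue measure on $\Delta$ is normalized so that $Q$ has covolume $1$.

\subsection{Convex bodies}

We regard $\phi \in I(\vec{\lambda})$ as a section of a line bundle on the product of three flag varieties, restrict it to the big cell, and let $\mathfrak{v}(\phi)$ be the exponent of its lexicographically lowest monomial. The function $\mathfrak{v}$ is additive on products, has size $O(|\vec{\lambda}|)$, and takes exactly $k$ values on a $k$-dimensional subspace of $I(\vec{\lambda})$.

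The pairs $(\vec{\lambda}, \mathfrak{v}(\phi))$ generate a lattice $\Lambda$ of rank $\dim R$. It maps onto the lattice $\{\lambda + \mu + \nu \in Q\}$, with a kernel of rank
\[
d = \dim R - 3r = \tfrac{1}{2}(\dim G - 3r).
\]
Let $\cN_\infty \subset \Lambda \otimes \R$ be the closed cone spanned by these pairs. Let $\cN_F$ be the closure of the set of points $(\vec{\lambda}, \mathfrak{v}(\phi))/L$ with $\phi \in F(L)$; this is a compact convex set.

We write $\cP_F \subset \cP_\infty \subset \Delta^3$ for the projections of these sets. The \emph{volume functions} $m_F \leq m_\infty$ on $\Delta^3$ are the $d$-dimensional lattice volumes of the fibers. The function $m_F$ is bounded, vanishes outside $\cP_F$, and is positive and continuous on the interior of $\cP_F$. The function $m_\infty$ is homogeneous.

\begin{lemma}\label{okounkov}
The following hold for any cutoff $F$.
\begin{enumerate}
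\item $N_L(\vec{\lambda})$ is $O(L^d)$, and it vanishes unless $\vec{\lambda} \in L\cP_F$ and $\lambda + \mu + \nu \in Q$. Under these conditions $N_L(\vec{\lambda}) = L^d(m_F(\vec{\lambda}/L) + o(1))$, uniformly for $\vec{\lambda}/L$ in a compact subset of the interior of $\cP_F$.
\item $\cN_F$ depends only on $w_F$, and $w_F \geq w_{F'}$ implies $m_F \leq m_{F'}$.
\item Let $\Omega \subset \Delta^3$ be relatively open. Suppose that $w_F(\phi) \leq L$ whenever $\phi \in I(\vec{\lambda})$ and $\vec{\lambda} \in L\Omega$. Then $\cP_F \cap \Omega = \cP_\infty \cap \Omega$, and $m_F = m_\infty$ on $\Omega$. This applies in particular to a neighborhood of the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
The triples $(L, \vec{\lambda}, \mathfrak{v}(\phi))$ with $\phi \in F(L)$ form a semigroup, which has $N_L(\vec{\lambda})$ points over $(L, \vec{\lambda})$. It generates $\Z \times \Lambda$, because each $\phi$ lies in $F(L)$ for all large $L$. Its points of height $L$ lie in $L\cN_F$. By the approximation theorem \cite[Theorem 1.6]{KK}, if $S$ is a compact subset of the interior of $\cN_F$ and $L$ is large, they include all points of $\Lambda \cap LS$. Counting lattice points in the fibers gives (1).

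If $w_F(\phi) \leq L$, then $\phi^k \in F(L_k)$ for a sequence with $L_k/k \to L$, so $(\vec{\lambda}, \mathfrak{v}(\phi))/L \in \cN_F$. This gives (2). It also gives (3), since the points $(\vec{\lambda}, \mathfrak{v}(\phi))/L$ with $\phi$ and $L$ unrestricted are dense in $\cN_\infty$.
\end{proof}

The cone $\cP_\infty$ is stable under permutations and under $\vec{\lambda} \mapsto \vec{\lambda}^*$. The dimension of $I(\lambda, \mu, \nu^*)$ is at most the multiplicity of the weight $\nu - \lambda$ in $V(\mu)$, with equality when $\lambda + \Pi(\mu) \subset \Delta$. It follows that
\begin{equation}\label{classical}
(\lambda, \mu, \nu^*) \in \cP_\infty \ \Longrightarrow \ \nu - \lambda \in \Pi(\mu),
\end{equation}
and that the converse holds when $\lambda + \Pi(\mu)$ lies in the interior of $\Delta$.

\subsection{Asymptotic associativity}

Let $m_F^s$ and $m_F^t$ be the functions on $\Delta^4$ obtained from (\ref{schannel}) and (\ref{tchannel}) by replacing $N_L$ with $m_F$, and the sum with an integral over $\kappa \in \Delta$.

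\begin{definition}\label{assoc}
A cutoff $F$ is asymptotically associative if $m_F^s = m_F^t$ almost everywhere.
\end{definition}

This condition depends only on $w_F$, and it is unaffected by scaling $w_F$. Lemma \ref{okounkov}(1) and convergence of Riemann sums give the weak limit
\begin{equation}\label{weaklimit}
L^{-2d-5r} \sum_{\vec{\lambda}} N_L^s(\vec{\lambda})\, \delta_{\vec{\lambda}/L} \longrightarrow |Z|^3\, m_F^s(\vec{\lambda})\, d\vec{\lambda},
\end{equation}
and likewise for $t$. So $F$ is asymptotically associative if $N_L^s = N_L^t$ for infinitely many $L$. In particular this holds for $W$. Since $m_\infty$ is homogeneous and agrees with $m_W$ near the origin, we also have $m_\infty^s = m_\infty^t$ almost everywhere.

We write $\lambda \xrightarrow{\mu} \nu$ when $(\lambda, \mu, \nu^*) \in \cP_F$.

\begin{lemma}\label{support}
Let $F$ be asymptotically associative, and let $\lambda, \mu, \mu', \nu \in \Delta$. There is a $\kappa$ with $\lambda \xrightarrow{\mu} \kappa \xrightarrow{\mu'} \nu$ if and only if there is a $\kappa'$ with $\mu \xrightarrow{\mu'} \kappa'$ and $\lambda \xrightarrow{\kappa'} \nu$.
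\end{lemma}

\begin{proof}
Each condition describes the projection of a compact convex set, defined by requiring two triples to lie in $\cP_F$. Both triples can be placed in the interior of $\cP_F$ at once, because $\cP_F$ agrees with $\cP_\infty$ near the origin and $\cP_\infty$ has the symmetries noted above. By convexity such configurations are dense. The two projections are therefore the supports of the measures $m_F^s\, d\vec{\lambda}$ and $m_F^t\, d\vec{\lambda}$, in the variables $(\lambda, \mu, \mu', \nu^*)$. These measures are equal.
\end{proof}

\subsection{The graphs $\Gamma_g$ and $\Gamma_g'$}

Let $\Gamma$ have genus $g$, no leaves, and no edge joining a vertex to itself. The labellings of $\Gamma$ by integral weights which sum into $Q$ at each vertex form a lattice containing $Q^{E(\Gamma)}$ with index $|Z|^g$. We have $d|V(\Gamma)| + r|E(\Gamma)| = (g-1) \dim G$, so Lemma \ref{okounkov}(1) gives
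\begin{equation}\label{graphvolume}
\vol(F_\Gamma) = |Z|^g \int_{\Delta^{E(\Gamma)}} \prod_{v \in V(\Gamma)} m_F(\vec{\lambda}_v).
\end{equation}
The next proof is an instance of reflection positivity for graph parameters, compare \cite{FLS}.

\begin{proposition}\label{square}
If $F$ is symmetric and $g \geq 3$, then $\vol(F_{\Gamma_g}) \geq \vol(F_{\Gamma_g'})$, with equality if and only if $F$ is asymptotically associative.
\end{proposition}

\begin{proof}
The function $m_F$ is invariant, almost everywhere, under permutations and under $\vec{\lambda} \mapsto \vec{\lambda}^*$. We define $A: L^2(\Delta) \to L^2(\Delta^2)$ by
\[
Af(\mu, \nu) = \int f(\lambda)\, m_F(\lambda, \mu, \nu)\, d\lambda,
\]
and we let $H = A^*A$ act on the first variable in $L^2(\Delta^4)$. In Equation \ref{graphvolume}, a bigon contributes the operator $H$. The graph $\Gamma_3$ is obtained by joining the leaves of two copies of the tree $s$, and $\Gamma_3'$ by joining those of $s$ and $t$. Therefore
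\[
\vol(F_{\Gamma_g}) = |Z|^g \langle m_F^s, H^{g-3} m_F^s \rangle, \qquad \vol(F_{\Gamma_g'}) = |Z|^g \langle m_F^s, H^{g-3} m_F^t \rangle.
\]
Exchanging the second and fourth variables commutes with $H$ and takes $m_F^s$ to $m_F^t$. Setting $q = m_F^s - m_F^t$, we find that
\begin{equation}
\vol(F_{\Gamma_g}) - \vol(F_{\Gamma_g'}) = \tfrac{1}{2} |Z|^g \langle q, H^{g-3} q \rangle \geq 0.
\end{equation}

It remains to show that equality forces $q = 0$. This is clear for $g = 3$. For $g > 3$, equality implies $q \in \ker(A) \otimes L^2(\Delta^3)$. In the integrals defining $m_F^s$ and $m_F^t$ the first variable appears in a single factor $m_F$, so both functions are orthogonal to this subspace. Hence $q = 0$.
\end{proof}

\section{Valuations from triples of points}\label{valuationsection}

In this section $F$ is an arbitrary cutoff. We express $w_F$ as a maximum of valuations, and we compute these valuations in the cases which arise in Section \ref{boundarysection}.

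\subsection{The valuations $v_x$}

Let $\K \supset \C$ be an algebraically closed field with a real valuation $\deg$ which is trivial on $\C$. As in \cite{M} we use the convention $\deg(a+b) \leq \max\{\deg a, \deg b\}$, and we let $\cO = \{\deg \leq 0\}$. For a complex vector space $V$, the degree of an element of $\K \otimes V$ is the largest degree of its coordinates in a basis of $V$.

The ring $\cO$ is strictly henselian, so smooth surjective morphisms are surjective on $\cO$-points. We will use the Cartan and Iwasawa decompositions,
\[
G(\K) = G(\cO)T(\K)G(\cO) = B(\K)G(\cO),
\]
where $B$ is any Borel subgroup containing $T$, see \cite[Section 7.3]{BT}. We say $t \in T(\K)$ has \emph{type} $\eta$, for a real coweight $\eta$, if $\deg \chi(t) = -\langle \chi, \eta \rangle$ for all weights $\chi$.

For a triple $x = (y_1, y_2, y_3) \in G(\K)^3$, we set
\begin{equation}
v_x(\phi) = \deg \big( \phi \circ (y_1 \times y_2 \times y_3) \big).
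\end{equation}
Equivalently, this is the degree in $\K \otimes \C[G^3]$ of the left translate by $x$ of the function $\phi \in R$. Since $\C[G^3]$ remains a domain over the residue field of $\cO$, we have $v_x(\phi\phi') = v_x(\phi) + v_x(\phi')$.

The valuation $v_x$ is unchanged by the left diagonal action of $G(\K)$ and the right action of $G(\cO)^3$. By the Cartan decomposition, $x$ can be brought to a \emph{normal form} $(1, y, t)$, where $t \in T(\K)$ has a dominant type $\eta_x$. This coweight is determined by the equation $v_x(\phi) = \langle \nu, \eta_x \rangle$ for $\phi \in I(\nu, 0, \nu^*)$. For $\phi \in I(\lambda, \mu, \nu^*)$ we put
\begin{equation}
u_x(\phi) = v_x(\phi) - \langle \nu, \eta_x \rangle.
\end{equation}
This is additive on products, and it vanishes when $\mu = 0$.

Let $\cV$ be the Berkovich spectrum of $\C[M_{0,3}(G)]$ with respect to the norm $e^{w_F}$, that is, the space of multiplicative seminorms bounded by this norm. It is compact, and the spectral radius of an element is the maximum of its seminorms \cite[Theorems 1.2.1 and 1.3.1]{Be}. A point of $\cV$ is represented by a point of $M_{0,3}(G) \cong G^2$ over a field $\K$ as above, and so by a triple $x$. The function $x \mapsto v_x(\phi)$ is continuous on $\cV$. Since $w_F$ is constant on the non-zero elements of an irreducible $G^3$-submodule, we have
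\begin{equation}\label{maxformula}
w_F(\phi) = \max_{x \in \cV} v_x(\phi).
\end{equation}

We define a convex, homogeneous function and a compact convex set by
\begin{equation}
\omega(\nu) = \max_{x \in \cV} \langle \nu, \eta_x \rangle, \qquad \Delta_F = \{\nu \in \Delta \mid \omega(\nu) \leq 1\}.
\end{equation}
We fix homogeneous generators $\phi_i \in I(\lambda_i, \mu_i, \nu_i^*)$ of $R$. The space $I(\lambda, \mu, \nu^*)$ is spanned by monomials in the $\phi_i$, and each monomial has $O(|\mu|)$ factors with $\mu_i \neq 0$. As $\cV$ is compact, there is a constant $C$ such that for all $x \in \cV$ and $\phi \in I(\lambda, \mu, \nu^*)$,
\begin{equation}\label{crude}
u_x(\phi) \leq C|\mu|, \qquad w_F(\phi) \leq \omega(\nu) + C|\mu|.
\end{equation}

\subsection{Iwasawa types}

Let $y \in G(\K)$, and let $B \supset T$ be a Borel subgroup. We write $y = n t' k$ with $n \in B(\K)$ unipotent, $t' \in T(\K)$ and $k \in G(\cO)$. The type $\tau_B(y)$ of $t'$ is called an \emph{Iwasawa type} of $y$.

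For a weight $\chi$, consider the irreducible representation with extremal weight $\chi$. Let $\xi_\chi$ be a non-zero functional on it which kills all other weight spaces. If $\chi$ is antidominant for $B$ then $\xi_\chi \circ n = \xi_\chi$, so
\begin{equation}\label{extremal}
\deg(\xi_\chi \circ y) = -\langle \chi, \tau_B(y) \rangle.
\end{equation}
In particular $\tau_B(y)$ is well defined. We also note that for a root vector $X_\beta$, the functional $\xi_\chi \circ X_\beta$ is non-zero if and only if $\langle \chi, \beta^\vee \rangle > 0$.

\begin{lemma}\label{iwasawa}
Let $x = (1, y, t)$ be in normal form, and let $\tau$ be an Iwasawa type of $y$. For $\phi \in I(\lambda, \mu, \nu^*)$,
\begin{equation}
v_x(\phi) \geq \langle \lambda, \tau \rangle + \langle \nu, \eta_x - \tau \rangle.
\end{equation}
Consequently, if $v_x \leq w_F$ and $\lambda \xrightarrow{\mu} \nu$, then $\langle \lambda, \tau \rangle + \langle \nu, \eta_x - \tau \rangle \leq 1$.
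\end{lemma}

\begin{proof}
We may assume $y = nt'$. Let $a \in V(\lambda)$ be a highest weight vector and $c \in V(\nu^*)$ a lowest weight vector. The translates of $a \otimes c$ span $V(\lambda) \otimes V(\nu^*)$, so the functional $\phi(a, \cdot, c)$ is non-zero. It kills every weight space of $V(\mu)$ except the one of weight $\nu - \lambda$. For $b$ in this weight space,
\[
\phi(a, nt'b, tc) = (\nu - \lambda)(t')\, \nu(t)^{-1}\, \phi(a, b, c).
\]
When $\phi(a,b,c) \neq 0$, this has degree $\langle \nu, \eta_x \rangle - \langle \nu - \lambda, \tau \rangle$. The last assertion follows from the definition of $\cP_F$ by continuity.
\end{proof}

\subsection{Tripods}

For a coweight $\eta$, we write $[0, \eta]$ for the segment from $0$ to $\eta$.

\begin{lemma}\label{segment}
Let $\eta \neq 0$, and suppose that every Iwasawa type of $y$ lies in $[0, \eta]$. If $\eta$ is proportional to a coroot $\alpha^\vee$, then $y \in G_\alpha(\K)G(\cO)$. Otherwise $y \in T(\K)G(\cO)$.
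\end{lemma}

\begin{proof}
In the first case let $X$ be the lattice of weights orthogonal to $\alpha^\vee$. In the second case let $X$ be the whole weight lattice. By Equation \ref{extremal}, the Iwasawa types for two adjacent chambers differ by a multiple of a coroot. In the second case they are therefore all equal, and after multiplying $y$ on the left by an element of $T(\K)$ we may assume they are $0$. In both cases $\deg(\xi_\chi \circ y) = 0$ for all $\chi \in X$.

Let $\xi$ be the direct sum of the $\xi_\chi$ and $\xi_{-\chi}$, for $\chi$ in a basis of $X$, with each summand scaled to have length $1$. The moment map vanishes at $\xi$, so the $G$-orbit of $\xi$ is closed by the theorem of Kempf and Ness \cite{KN}.

The stabilizer $S$ of $\xi$ is normalized by $T$. Its Lie algebra is therefore spanned by the annihilator of $X$ in $Lie(T)$, and by the $X_\beta$ with $\beta^\vee$ orthogonal to $X$. So the identity component $S^0$ is $G_\alpha$ in the first case, and is trivial in the second.

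The point $\xi \circ y$ has coordinates in $\cO$, so it is an $\cO$-point of the closed orbit. It lifts to some $k \in G(\cO)$, and then $yk^{-1} \in S(\K) = S^0(\K)S(\C)$.
\end{proof}

Suppose that $x = (1, y, t)$ is in normal form, that $\eta_x = e\alpha^\vee$ with $e > 0$, and that the Iwasawa types of $y$ lie in $[0, \eta_x]$. By Lemma \ref{segment}, after acting by $G(\cO)^3$ we may assume that
\begin{equation}\label{sl2form}
y \in G_\alpha(\K) = SL_2(\K), \qquad t = \mathrm{diag}(z, z^{-1}), \qquad \deg z = -e.
\end{equation}
Let $p_1, p_2$ be the degrees of the two rows of $y$. The two Iwasawa decompositions in $SL_2(\K)$ show that $-p_1 \alpha^\vee$ and $p_2 \alpha^\vee$ are Iwasawa types of $y$. Hence $-e \leq p_1 \leq 0 \leq p_2 \leq e$. We also have $p_1 + p_2 \geq 0$, since $\det y = 1$.

The matrices $y$, $t$, and $t^{-1}y$ have degrees $p_2$, $e$, and $p_1 + e$. These are the sums $\ell_1 + \ell_2$, $\ell_1 + \ell_3$, $\ell_2 + \ell_3$ of the non-negative numbers
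\[
\ell_1 = \tfrac{1}{2}(p_2 - p_1), \qquad \ell_2 = \tfrac{1}{2}(p_1 + p_2), \qquad \ell_3 = e - \ell_1.
\]
The $\ell_i$ are the lengths of the legs of the tripod spanned by $x$ in the tree of $SL_2(\K)$. An invariant form on irreducible $SL_2$-modules with highest weights $a, b, c$ is a multiple of the product of $2 \times 2$ determinants
\[
[12]^{(a+b-c)/2}\, [13]^{(a+c-b)/2}\, [23]^{(b+c-a)/2}.
\]
Degrees add on products of polynomials, so
\begin{equation}\label{tripod}
v_x(\phi) = \max\{ \ell_1 a + \ell_2 b + \ell_3 c \mid (a,b,c) \text{ is an $\alpha$-type of } \phi \}.
\end{equation}
We have $\ell_2 \leq e/2$. Equality holds exactly when $(p_1, p_2) = (0, e)$, in which case $\ell_1 = \ell_2 = \ell_3 = e/2$. We then call $x$ an \emph{equilateral $\alpha$-tripod}.

\begin{lemma}\label{shortleg}
Let $x = (1, y, t)$ be in normal form with $\eta = \eta_x \neq 0$, and suppose that the Iwasawa types of $y$ lie in $[0, \eta]$. If $x$ is not an equilateral tripod, there is a constant $0 \leq c_x < 1$ such that for all $\phi \in I(\lambda, \mu, \nu^*)$,
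\begin{equation}\label{legbound}
u_x(\phi) \leq |\langle \nu - \lambda, \eta \rangle| + \frac{c_x}{2} \langle \mu, \eta \rangle.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\eta = e\alpha^\vee$. The coroot $\alpha^\vee$ is dominant, so the entries of an $\alpha$-type of $\phi$ are at most $\langle \lambda, \alpha^\vee \rangle$, $\langle \mu, \alpha^\vee \rangle$, and $\langle \nu, \alpha^\vee \rangle$. Equation \ref{tripod} gives the bound with $c_x = 2\ell_2/e$.

Otherwise, by Lemma \ref{segment} we may take $y \in T(\K)$, of type $s\eta$ with $0 \leq s \leq 1$. For vectors $a, b, c$ of weights $\gamma_1, \gamma_2, \gamma_3$ with $\phi(a,b,c) \neq 0$, we have $\gamma_1 + \gamma_2 + \gamma_3 = 0$. The degree of $\phi(a, yb, tc)$ is then
\[
s \langle \gamma_1, \eta \rangle - (1-s) \langle \gamma_3, \eta \rangle \leq s \langle \lambda, \eta \rangle + (1-s) \langle \nu, \eta \rangle.
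\]
This gives the bound with $c_x = 0$.
\end{proof}

\section{The boundary of an associative cutoff}\label{boundarysection}

Throughout this section $F$ is asymptotically associative. We show that $\Delta_F$ is a dilate of the alcove, and that a multiple of $\lev$ occurs among the $v_x$.

\begin{lemma}\label{transitive}
The following hold.
\begin{enumerate}
\item For all $\lambda, \nu \in \Delta_F$ there is a $\mu$ with $\lambda \xrightarrow{\mu} \nu$.
\item If $\lambda \xrightarrow{\mu} \nu$ and $\mu$ is sufficiently small, then $\nu \in \Delta_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cP_F$ is compact, it suffices to prove (1) for interior points of $\Delta_F$. We divide the segment from $\lambda$ to $\nu$ into short steps, and we label each step by the dominant conjugate of its displacement. The resulting triples lie in $\cP_\infty$ by the converse of (\ref{classical}). They lie in $\cP_F$ by (\ref{crude}) and Lemma \ref{okounkov}(3). By Lemma \ref{support}, consecutive arrows can be composed. This proves (1).

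For small $\mu$ we have $\mu \xrightarrow{0} \mu$. Lemma \ref{support} then produces a $\kappa$ with $\kappa \xrightarrow{0} \nu$, and $\kappa = \nu$ by (\ref{classical}). Lemma \ref{iwasawa} now gives $\langle \nu, \eta_x \rangle \leq 1$ for all $x \in \cV$.
\end{proof}

We fix a point $\lambda_0$ in the interior of $\Delta$ at which $\omega$ is differentiable, with $\omega(\lambda_0) = 1$. Let $\eta$ be the differential of $\omega$ at $\lambda_0$, and let
\[
\cV_0 = \{x \in \cV \mid \langle \lambda_0, \eta_x \rangle = 1\}.
\]
This set is compact and non-empty. Differentiability has two consequences. First, $\eta_x = \eta$ for all $x \in \cV_0$. Second, the linear functions which attain their maximum over $\Delta_F$ at $\lambda_0$ are the non-negative multiples of $\eta$. Since $\eta$ is dominant and non-zero and $G$ is simple, $\eta$ is positive on $\Delta \setminus \{0\}$.

\begin{proposition}\label{onsegment}
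If $(1, y, t)$ is any normal form of a point of $\cV_0$, then the Iwasawa types of $y$ lie in $[0, \eta]$.
\end{proposition}

\begin{proof}
Let $\tau$ be an Iwasawa type of $y$. By Lemmas \ref{transitive}(1) and \ref{iwasawa}, we have $\langle \lambda, \tau \rangle + \langle \nu, \eta - \tau \rangle \leq 1$ for all $\lambda, \nu \in \Delta_F$. Equality holds at $\lambda = \nu = \lambda_0$. Thus $\tau$ and $\eta - \tau$ both attain their maximum over $\Delta_F$ at $\lambda_0$, so both are non-negative multiples of $\eta$.
\end{proof}

So far we have only used the supports of $m_F^s$ and $m_F^t$. The next step uses their values.

\begin{proposition}\label{equilateral}
Some point of $\cV_0$ is an equilateral tripod.
\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{onsegment} and Lemma \ref{shortleg}, each $x \in \cV_0$ satisfies (\ref{legbound}) with some $c_x < 1$. We first make this estimate uniform. The points $x' \in \cV$ which satisfy
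\[
u_{x'}(\phi_i) < u_x(\phi_i) + \frac{1 - c_x}{4} \langle \mu_i, \eta \rangle
\]
for all generators with $\mu_i \neq 0$ form an open neighborhood of $x$. By expanding $\phi$ into monomials, we see that $u_{x'}$ satisfies (\ref{legbound}) with $(1 + c_x)/2$ in place of $c_x$.

Finitely many of these neighborhoods cover $\cV_0$. On the complement of their union, $\langle \lambda_0, \eta_{x'} \rangle$ is bounded away from $1$. Let $\omega'(\nu)$ be the maximum of $\langle \nu, \eta_{x'} \rangle$ over this complement, or $0$ if it is empty, so that $\omega'(\lambda_0) < 1$. By (\ref{maxformula}) and (\ref{crude}), there is a $c < 1$ such that every $\phi \in I(\lambda, \kappa, \nu^*)$ satisfies
\begin{equation}\label{uniform}
w_F(\phi) \leq \max\Big\{ \omega(\nu) + |\langle \nu - \lambda, \eta \rangle| + \frac{c}{2} \langle \kappa, \eta \rangle, \ \ \omega'(\nu) + C|\kappa| \Big\}.
\end{equation}

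We choose $c < c' < c'' < 1$ and a small $\epsilon > 0$, and we set
\[
\mu_0 = \epsilon \rho, \qquad b = \langle \mu_0, \eta \rangle, \qquad \lambda' = (1 - c'b)\lambda_0.
\]
We compare $m_F^s$ and $m_F^t$ near the point $p = (\lambda', \mu_0, \mu_0, \lambda'^*)$.

In the integral for $m_\infty^t(p)$, only those $\kappa$ with $\kappa - \mu_0 \in \Pi(\mu_0)$ contribute. These satisfy $|\kappa| \leq 2|\mu_0|$ and $\langle \kappa, \eta \rangle \leq 2b$. At the triple $(\lambda', \kappa, \lambda'^*)$, the first entry on the right of (\ref{uniform}) is at most $1 - c'b + cb < 1$, and the second is less than $1$ for small $\epsilon$. The other triple $(\mu_0, \mu_0, \kappa^*)$ is close to the origin. These conditions are open, so Lemma \ref{okounkov}(3) shows that $m_F^t = m_\infty^t$ near $p$.

For the other tree we consider $\kappa_0 = \lambda' + c''\mu_0$. The points $\pm c''\mu_0$ are interior to $\Pi(\mu_0)$. For small $\epsilon$, the triples $(\lambda', \mu_0, \kappa_0^*)$ and $(\kappa_0, \mu_0, \lambda'^*)$ are therefore interior to $\cP_\infty$. On the other hand $\langle \kappa_0, \eta \rangle = 1 + (c'' - c')b > 1$, so $\kappa_0 \notin \Delta_F$. By Lemma \ref{transitive}(2), $m_F$ vanishes near the first of these triples. Since $m_F \leq m_\infty$ everywhere, it follows that $m_F^s < m_\infty^s$ near $p$.

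We know that $m_\infty^s = m_\infty^t$ almost everywhere. Hence $m_F^s < m_F^t$ almost everywhere near $p$, which is a contradiction.
\end{proof}

\begin{proposition}\label{long}
If $x \in \cV_0$ is an equilateral $\alpha$-tripod, then $\alpha = \theta$.
\end{proposition}

\begin{proof}
The root $\alpha$ is dominant, so it suffices to show that it is long. Suppose that $G$ has two root lengths and $\alpha$ is short. Some long root is not orthogonal to $\alpha$, and its $\alpha$-string has at least three members. So there is a root $\beta \neq \pm\alpha$ for which $\beta + \alpha$ and $\beta - \alpha$ are both roots. We choose a weight $\chi$ with $\langle \chi, \alpha^\vee \rangle = 0$ and $\langle \chi, \beta^\vee \rangle > 0$.

We take $x$ in the form (\ref{sl2form}), with $(p_1, p_2) = (0, e)$. Let $k = \max\{0, \langle \beta, \alpha^\vee \rangle\}$. For $s \in \C$, the element $h_s = \exp(s z^k X_\beta)$ lies in $G(\cO) \cap tG(\cO)t^{-1}$, so $(1, h_s y, t)$ is another normal form of $x$. By Proposition \ref{onsegment} and Equation \ref{extremal}, $\xi_\chi \circ h_s y$ has degree $0$ for all $s$. Taking the coefficient of $s$, we find that the non-zero functional $\xi' = \xi_\chi \circ X_\beta$ satisfies
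\begin{equation}\label{stringbound}
\deg(\xi' \circ y) \leq ke.
\end{equation}

The functional $\xi_\chi$ is $G_\alpha$-invariant. The map $X \mapsto \xi_\chi \circ X$ therefore embeds the irreducible $G_\alpha$-module spanned by the $\alpha$-string through $\beta$. We identify its image with a space of binary forms, so that $\xi'$ is a monomial $\zeta_1^i \zeta_2^j$ in the coordinate functions on $\C^2$. As $\xi'$ is supported on the weight $\chi - \beta$, we have $j - i = \langle \beta, \alpha^\vee \rangle$. As $\beta$ is not an end of its string, we have $i, j \geq 1$. But then
\[
\deg(\xi' \circ y) = ip_1 + jp_2 = je > \max\{0, j-i\}\, e = ke,
\]
which contradicts (\ref{stringbound}).
\end{proof}

\begin{corollary}\label{lowerbound}
There is an $e > 0$ such that $w_F \geq e \cdot \lev$ on $R$, and $\omega(\nu) = e \langle \nu, \theta^\vee \rangle$ on $\Delta$.
\end{corollary}

\begin{proof}
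By Propositions \ref{equilateral} and \ref{long}, $\eta = e\theta^\vee$ and $\cV_0$ contains an equilateral $\theta$-tripod $x$. Equations \ref{tripod} and \ref{level} give $v_x = e \cdot \lev$, and so $w_F \geq e \cdot \lev$.

We have $\omega \geq e\theta^\vee$ with equality at $\lambda_0$, so $e$ is the minimum of $\omega/\theta^\vee$ on $\Delta \setminus \{0\}$. In particular $e$ does not depend on $\lambda_0$. A convex function is differentiable on a dense set, so $\omega = e\theta^\vee$ on all of $\Delta$.
\end{proof}

\section{Products of conjugacy classes and the proof of rigidity}\label{heatsection}

It remains to show that an asymptotically associative cutoff discards none of the conformal blocks. We do this by interpreting $m_F/m_W$ as a function on pairs of elements of a maximal compact subgroup $K \subset G$.

\subsection{The volume function of conformal blocks}

Let $\Delta_1 = \{\lambda \in \Delta \mid \langle \lambda, \theta^\vee \rangle \leq 1\}$. We identify weights with coweights by means of the inner product. Each $a \in K$ is then conjugate to $\exp(2\pi i \lambda)$ for a unique $\lambda = [a] \in \Delta_1$. We have $[a^{-1}] = [a]^*$, and $|[a]|$ is proportional to the distance from $a$ to the identity. If $a$ is Haar distributed, the Weyl integration formula says that the density of $[a]$ is a multiple of $\psi^2$, where
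\[
\psi(\lambda) = \prod_{\alpha > 0} \sin \pi (\lambda, \alpha).
\]
The next lemma is a well-known case of Witten's volume formula \cite{Wi}. See also Defosseux \cite{D}, who relates fusion products to Brownian motion on $K$. We include the derivation in the form we need.

\begin{lemma}\label{witten}
If $a, b \in K$ are independent and Haar distributed, then $([a], [b], [ab]^*)$ has density proportional to $m_W(\lambda, \mu, \nu)\psi(\lambda)\psi(\mu)\psi(\nu)$.
\end{lemma}

\begin{proof}
The Verlinde formula (see \cite[Chapter 4]{Ku}) reads
\[
N_L^W(\lambda_1, \lambda_2, \lambda_3) = \sum_\sigma S_{\lambda_1\sigma} S_{\lambda_2\sigma} S_{\lambda_3\sigma} / S_{0\sigma}.
\]
Here $S$ is a symmetric unitary matrix, indexed by the integral weights in $L\Delta_1$. Let $\hat{\lambda} = (\lambda + \rho)/(L + h^\vee)$, where $h^\vee$ is the dual Coxeter number. Then $S_{\lambda 0}$ is a positive constant times $\psi(\hat{\lambda})$, and $\overline{S_{\lambda\sigma}} = S_{\lambda 0}\, \chi_\sigma(\hat{\lambda})$, where $\chi_\sigma$ is the character of $V(\sigma)$ regarded as a function on $\Delta_1$.

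Consider the measure on $\Delta_1^3$ which gives $(\hat{\lambda}_1, \hat{\lambda}_2, \hat{\lambda}_3)$ the mass
\[
S_{00}\, N_L^W(\lambda_1, \lambda_2, \lambda_3)\, S_{\lambda_1 0} S_{\lambda_2 0} S_{\lambda_3 0}.
\]
By unitarity, the integral of $\chi_{\sigma_1} \otimes \chi_{\sigma_2} \otimes \chi_{\sigma_3}$ is $0$ unless the $\sigma_i$ have a common value $\sigma$. In that case it is $S_{00}/S_{0\sigma}$, which tends to $1/\dim V(\sigma)$. By Schur orthogonality, these limits are the expectations of $\chi_{\sigma_1}(a)\chi_{\sigma_2}(b)\chi_{\sigma_3}((ab)^{-1})$. Our measures are therefore probability measures which converge to the law in the statement. By Lemma \ref{okounkov}(1), their limit has the stated density.
\end{proof}

\subsection{The loss along Brownian motion}

Let $F$ be asymptotically associative. By Corollary \ref{lowerbound}, after scaling we may assume that
\begin{equation}\label{normalized}
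w_F \geq \lev, \qquad \omega = \theta^\vee \text{ on } \Delta, \qquad F(L) = \{w_F \leq L\}.
\end{equation}

\begin{proposition}\label{noloss}
Under the assumptions (\ref{normalized}), $m_F = m_W$ almost everywhere.
\end{proposition}

\begin{proof}
By Lemma \ref{okounkov}(2) we have $m_F \leq m_W \leq m_\infty$. The function
\[
\varrho(a, b) = \frac{m_F}{m_W}\big([a], [b], [ab]^*\big)
\]
is defined almost everywhere on $K \times K$ by Lemma \ref{witten}, and it takes values in $[0,1]$. By (\ref{crude}) and Lemma \ref{okounkov}(3),
\begin{equation}\label{interior}
\varrho(a, b) = 1 \quad \text{whenever} \quad \langle [ab], \theta^\vee \rangle + C|[b]| < 1.
\end{equation}

First let $a, b, c \in K$ be independent and Haar distributed. Given $a$ and $b$, the law of $([c], [abc])$ depends only on $[ab]$. By Lemma \ref{witten}, the density of $([a], [b], [c], [abc]^*, [ab])$ at $(\lambda, \mu, \mu', \nu, \kappa)$ is therefore a constant times
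\[
m_W(\lambda, \mu, \kappa^*)\, m_W(\kappa, \mu', \nu)\, \psi(\lambda)\psi(\mu)\psi(\mu')\psi(\nu).
\]
The corresponding formula for the tree $t$ holds with $[bc]$ in place of $[ab]$, and with the same constant. The equation $m_F^s = m_F^t$ now implies
\begin{equation}\label{expectation}
\E\big[\varrho(a, b)\varrho(ab, c)\big] = \E\big[\varrho(b, c)\varrho(a, bc)\big].
\end{equation}
This remains true if the laws of $b$ and $c$ are multiplied by bounded class functions. In particular, it holds when $a$ is Haar distributed and $b$, $c$ have the heat kernels at times $s, s' > 0$ as their densities. The density of $bc$ is then the heat kernel at time $s + s'$.

We define the loss $\mathcal{L}(s) = \E[1 - \varrho(a, b)]$, where $a$ is Haar distributed and $b$ is an independent element with the heat kernel at time $s$ as its density. The element $ab$ is Haar distributed and independent of $(b, c)$. Since $0 \leq \varrho \leq 1$, Equation \ref{expectation} gives
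\[
1 - \mathcal{L}(s + s') = \E[\varrho(a, bc)] \geq \E[\varrho(a, b)\varrho(ab, c)] \geq 1 - \mathcal{L}(s) - \mathcal{L}(s').
\]
So $\mathcal{L}$ is subadditive.

The density $\psi^2$ vanishes to second order on the wall $\langle \lambda, \theta^\vee \rangle = 1$. The event $\langle [ab], \theta^\vee \rangle \geq 1 - \delta$ therefore has probability $O(\delta^3)$. From (\ref{interior}) we obtain
\[
\mathcal{L}(s) = O\big(\E\,|[b]|^3\big) = O(s^{3/2}).
\]
Hence $\mathcal{L}(1) \leq k\mathcal{L}(1/k) = O(k^{-1/2})$ for all positive integers $k$, and $\mathcal{L}(1) = 0$. The heat kernel is strictly positive, so $\varrho = 1$ almost everywhere. The proposition follows from Lemma \ref{witten}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{mainfusion}]
If $w_F$ is a multiple of $\lev$, then $F$ is asymptotically associative because $W$ is.

Conversely, let $F$ be asymptotically associative and normalized as in (\ref{normalized}). Suppose that some $\phi$ has $\lev(\phi) = k < w_F(\phi)$. We choose $x \in \cV$ with $v_x(\phi) = k + \delta$, where $\delta > 0$. By Lemma \ref{iwasawa}, there is a constant $C'$ such that $v_x(\phi') \geq -C'j$ for every homogeneous $\phi' \neq 0$ in $W(j) \cap R$. We fix an integer $M$ with $M\delta > C' + 1$, and we let $L = (Mk + 1)j$ for $j \geq 1$. Then
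\[
\lev(\phi^{Mj}\phi') \leq L, \qquad w_F(\phi^{Mj}\phi') \geq Mj(k + \delta) - C'j > L.
\]
So the graded subspace $\phi^{Mj}(W(j) \cap R)$ of $W(L) \cap R$ meets $F(L)$ only in $0$. Since $F(L) \subset W(L)$, we conclude that
\[
\sum_{\vec{\lambda}} \big(N_L^W(\vec{\lambda}) - N_L(\vec{\lambda})\big) \geq \sum_{\vec{\lambda}} N_j^W(\vec{\lambda}).
\]
By Lemma \ref{okounkov}(1), the right hand side grows like a positive multiple of $L^{d + 3r}$. By Proposition \ref{noloss}, the left hand side is $o(L^{d+3r})$. This contradiction shows that $w_F = \lev$ on each $I(\vec{\lambda})$. The sublevel sets of both functions are $G^3$-modules, so the two functions agree on $\C[M_{0,3}(G)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainineq}]
This follows from Proposition \ref{square} and Theorem \ref{mainfusion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maingeo}]
Let $F(L) = H^0(Y, LD)$. For large and sufficiently divisible $L$, the space $F_\Gamma(L)$ consists of the sections of the $L$-th power of the polarization on $Y_\Gamma$. The dimension of this space is constant in a flat polarized family, and its multiplicities are constant in an equivariant family.

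In case (1) we obtain $N_L^s = N_L^t$ for infinitely many $L$. In case (2) we obtain $\vol(F_{\Gamma_g}) = \vol(F_{\Gamma_g'})$. By Theorem \ref{mainfusion}, respectively Theorem \ref{mainineq}, we have $w_F = c \cdot \lev$. The constant $c$ is rational, because $w_F$ takes rational values. Since $Y$ is normal, $F(L) = \{w_F \leq L\}$, and so $F(L) = W(L/c)$ whenever $L/c$ is an integer.

The Rees algebras of $F$ and $W$ therefore have a common Veronese subalgebra, and the same holds for $F_\Gamma$ and $W_\Gamma$. Taking $Proj$ gives $Y \cong B_{0,3}(G)$. The Rees algebra of $W_\Gamma$ is the algebra of conformal blocks of $C_\Gamma$ by \cite[Proposition 7.3]{M}, so it also gives $Y_\Gamma \cong M_{C_\Gamma}(G)$.
\end{proof}

\end{document}
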